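# A direct proof of Kresch's canonical rational equivalence and its equivariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kresch constructed an explicit rational equivalence between $D\cdot[E]$ and $E\cdot[D]$. He used it to compare iterated normal cones on stacks, and proved that the resulting equivalence is invariant under a tangent bundle action. We give simpler proofs. The underlying reciprocity law follows from two identities between lengths, without blow-ups, $K$-theory, approximation or Herbrand quotients. Equivariance follows by pulling back along two smooth projections, without a general position argument.

## 1. Statements and earlier work

References to [K] use the arXiv text dated 3 December 1997. We prove its title result (Corollary 1.10), its equivariance theorem (Theorem 3.1), and the results connecting them. Three points in the wording of that text need care; see §6.

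### The local statement

Let $A$ be a two-dimensional normal Noetherian local domain with fraction field $K$. The letters $p,q$ denote height one primes, and $v_p$ is the valuation of $A_p$. Write $\operatorname{ord}_p$ for the order function of the one-dimensional domain $A/p$. We also apply it to units of $A_p$, by reduction.

**Theorem A.** *For all $x,y\in K^*$,*
$$\sum_p \operatorname{ord}_p\bigl(y^{v_p(x)}/x^{v_p(y)}\bigr)=0 .$$

### The canonical equivalence

In the geometric statements, schemes are of finite type over a field $k$, and stacks are Artin stacks locally of finite type over $k$. Let $Z_*X$ be the group of cycles. Let $W_*X=\bigoplus_V k(V)^*$, summed over subvarieties, and let $\partial:W_*X\to Z_*X$ be the divisor map. As in [K], these groups are defined on a stack as global sections of the corresponding sheaves for the smooth topology.

A *divisor with equation* $D$ on $X$ consists of a closed subset $|D|$, an open neighbourhood $U$ of $|D|$, and a unit $x$ on $U\setminus|D|$. Every $P$-divisor of [K] is one. For a subvariety $V$, put
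$$D\cdot[V]=\operatorname{div}(x|_{V\cap U})\in Z_*|D|,$$
with the value $0$ if $V$ lies in $|D|$ or misses it.

Let $V\subset X$ be a subvariety with normalization $\pi:\widehat V\to V$. For $x,y\in k(V)^*$ and a closed subset $S\subset X$, put
$$\langle x,y\rangle_S=\sum_{\pi(W)\subset S}\pi_*\tau_W\in W_*S,\qquad \tau_W=\bigl(y^{\operatorname{ord}_Wx}/x^{\operatorname{ord}_Wy}\bigr)\big|_W .$$
Here $W$ runs over prime divisors of $\widehat V$, and $\pi_*$ is the norm. We define two operations and extend them additively.

* If $D$ has equation $x$ and $y\in k(V)^*$, put $D\cdot y=\langle x|_V,y\rangle_{|D|}$. The value is $0$ if $V$ lies in $|D|$ or misses it.
* If $D,E$ have equations $x,y$, put $\omega_{D,E}[V]=\langle x|_V,y|_V\rangle_{|D|\cap|E|}$. The value is $0$ if $V$ lies in $|D|\cup|E|$ or misses $|D|\cap|E|$.

**Theorem B** ([K, 1.8–1.10, 2.1]).

1. *For every variety $V$ and all $x,y\in k(V)^*$, we have $\partial\langle x,y\rangle_V=0$.*
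2. *For $w\in W_*X$, we have $\partial(D\cdot w)=D\cdot\partial w$.*
3. *For $\alpha\in Z_*X$, we have*
$$D\cdot(E\cdot\alpha)-E\cdot(D\cdot\alpha)=\partial\,\omega_{D,E}(\alpha)\quad\text{in }Z_*(|D|\cap|E|).$$
4. *The operations $D\cdot{}$ and $\omega_{D,E}$ commute with smooth pullback. Hence they are defined on stacks, where (2) and (3) also hold.*

### Cones and equivariance

Let $X\to Y$ and $Y'\to Y$ be local immersions of stacks, that is, representable unramified morphisms. Put
$$C=C_XY,\qquad C'=C_{Y'}Y,\qquad P=C\times_YC',\qquad X'=X\times_YY'.$$
Let $\sigma$ be specialization to the normal cone for $X\to Y$ and its base changes, so that $\sigma[V]=[C_{X\times_YV}V]$ for integral $V$. Define $\sigma'$ in the same way for $Y'\to Y$.

**Theorem C** ([K, 2.3]). *For each $\gamma\in Z_*Y$ there is a canonical $\omega(\gamma)\in W_*P$, compatible with smooth base change on $Y$, such that*
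$$\partial\omega(\gamma)=\sigma\sigma'\gamma-\sigma'\sigma\gamma .$$
*If $Y$ is pure-dimensional, then $\omega=\omega([Y])$ satisfies*
$$\partial\omega=[C_{X\times_YC'}C']-[C_{C\times_YY'}C].$$

**Theorem D** ([K, 3.1]). *Suppose $X$ and $Y$ are smooth Deligne–Mumford stacks. Let $T=T_X|_{X'}$ act on $P$, trivially on the first factor and through the natural action of $T_Y$ on the second. Then $\omega$ is invariant: its pullbacks under the projection and the action $T\times_{X'}P\to P$ are equal.*

### Earlier proofs

The difficulty in Theorems B and C lies in Theorem A, which has several known proofs.

* It says that the tame symbol followed by the divisor map is zero. This follows from Quillen's $K$-theory [Q, §7].
* For varieties, Kresch [K] follows Fulton [F, Theorem 2.4]. He starts from the case of proper intersection and inducts on the excess of intersection, using normalized blow-ups.
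* Osipov [O] treats points on surfaces using adeles and central extensions.
* Roberts and Spiroff [RS] give an algebraic proof. They first treat the case of equal orders along all common components. They then induct on the number of common components, choosing auxiliary functions by the approximation theorem.
* The simplest proof I know is that of the "key lemma" in the Stacks project [S]. It computes the Herbrand quotient of the periodic complex $(A/xyA,x,y)$ one component at a time. It also covers non-normal rings, which are not needed here. Even for normal $A$, it requires additivity of Herbrand quotients, their invariance under changes of finite length, a vanishing lemma for powers of a nilpotent operator, and a product formula.

Theorem C goes back to Vistoli [V]; Kresch's proof is much shorter. The only proof of Theorem D that I know is Kresch's. He extends the ground field and uses a dimension count to find a projection to affine space adapted to both $X$ and $Y'$. He then extends the group action to the deformation space.

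### What is new

The new contributions are the proofs of Theorems A and D.

For Theorem A, we attach an integer $\chi(\Delta)$ to every effective Weil divisor $\Delta$. The theorem then becomes the equality
$$\chi(\operatorname{div}x+\operatorname{div}y)=\chi(\operatorname{div}y+\operatorname{div}x).$$
The only inputs are additivity of length and the fact that $A$ is the intersection of the discrete valuation rings $A_p$. Proper and improper intersections are treated together.

For Theorem D, we extend the projection and the action to two smooth maps of deformation spaces. No group action on those spaces is needed, so the generic projection and the field extension disappear.

Some ideas are borrowed. Relative indices of lattices are standard in proofs of reciprocity, as in [O]. Computing one length in two ways is also the starting point of [RS, §4]. Our $\chi$ imitates the classical expression of an intersection number as a second difference of Euler characteristics. The description of the tangent action by two projections comes from [BF, Lemma 3.2]. The deduction of B from A, and the double deformation space used for C, follow [K]. We give them in full, so no result of [K] is assumed.

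### Standard facts used

Besides the basic properties of smooth maps and of deformation to the normal cone [F, §5.1], we use the following. None depends on commutativity of intersection with divisors.

* **(F1)** On a one-dimensional Noetherian local domain $B$, the function $\operatorname{ord}b=\ell(B/bB)$ extends to a homomorphism $(\operatorname{Frac}B)^*\to\mathbb Z$ [F, A.3].
* **(F2)** Finite pushforward and smooth pullback commute with $\partial$ [F, §§1.4, 1.7].
* **(F3)** If $s$ is a nonzerodivisor on a pure-dimensional scheme $M$, and $D$ is the divisor with support $\{s=0\}$ and equation $s$, then $D\cdot[M]$ is the fundamental cycle of the scheme $\{s=0\}$ [F, Lemma 1.7.2].
* **(F4)** Locally on its source, an unramified morphism of schemes is a closed immersion followed by an étale morphism [EGA, 18.4.7].

## 2. Proof of Theorem A

We first recall the order of a fractional ideal. Let $B$ be as in (F1), and let $L\subset\operatorname{Frac}B$ be a nonzero finitely generated $B$-module. Put
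$$\operatorname{ord}L=\operatorname{ord}c-\ell(L/cB)\qquad(0\ne c\in L).$$
This is independent of $c$. Indeed, replacing $c$ by $bc$ with $0\ne b\in B$ adds $\operatorname{ord}b$ to both terms, and any two choices have a common nonzero multiple. For $0\ne L'\subset L$ and $u\in(\operatorname{Frac}B)^*$, the definition gives
$$\operatorname{ord}L'-\operatorname{ord}L=\ell(L/L'),\qquad \operatorname{ord}(uL)=\operatorname{ord}u+\operatorname{ord}L. \tag{2.1}$$

Choose a uniformizer $\pi_p$ of each $A_p$. For an effective Weil divisor $\Delta=\sum\Delta_p\,p$, put
$$I(\Delta)=\{f\in K: v_p(f)\ge\Delta_p\text{ for all }p\}.$$
This is an ideal of $A$, by normality. The map
$$I(\Delta)\to\operatorname{Frac}(A/p),\qquad f\mapsto f\pi_p^{-\Delta_p}\bmod pA_p,$$
has kernel $I(\Delta+p)$. Its image is a finitely generated $A/p$-module, which is nonzero because $I(\Delta)A_p=\pi_p^{\Delta_p}A_p$. Let $d(\Delta,p)$ be the order of this image.

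For $q\ne p$, the first formula of (2.1) gives
$$d(\Delta+q,p)-d(\Delta,p)=\ell\left(\frac{I(\Delta)}{I(\Delta+p)+I(\Delta+q)}\right). \tag{2.2}$$
For $0\ne y\in A$ we have $I(\Delta+\operatorname{div}y)=yI(\Delta)$, so the second formula gives
$$d(\Delta+\operatorname{div}y,p)-d(\Delta,p)=\operatorname{ord}_p\bigl(y\pi_p^{-v_p(y)}\bigr). \tag{2.3}$$

Write an effective divisor as $p_1+\dots+p_n$, with repetitions allowed, and set
$$\chi(p_1+\dots+p_n)=\sum_{i=1}^n d(p_1+\dots+p_{i-1},\,p_i).$$
The right side of (2.2) is symmetric in $p$ and $q$. Hence
$$d(\Delta,p)+d(\Delta+p,q)=d(\Delta,q)+d(\Delta+q,p).$$
So exchanging two adjacent primes does not change $\chi$, and $\chi$ depends only on the divisor.

The sum in Theorem A is a homomorphism in each of $x$ and $y$, so we may assume $x,y\in A$. Compute $\chi(\operatorname{div}xy)$ by listing first the primes of $\operatorname{div}y$ and then those of $\operatorname{div}x$. By (2.3),
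$$\chi(\operatorname{div}xy)-\chi(\operatorname{div}y)-\chi(\operatorname{div}x)=\sum_p v_p(x)\operatorname{ord}_p\bigl(y\pi_p^{-v_p(y)}\bigr).$$
The left side is symmetric in $x$ and $y$. Exchange $x$ and $y$ and subtract. The powers of $\pi_p$ cancel, leaving
$$0=\sum_p\operatorname{ord}_p\bigl(y^{v_p(x)}/x^{v_p(y)}\bigr).\qquad\blacksquare$$

## 3. Proof of Theorem B

**(1)** The coefficient in $\sum_W\partial\tau_W$ of a codimension two subvariety of $\widehat V$ is the sum in Theorem A for its local ring. Thus $\sum_W\partial\tau_W=0$. Now push forward by $\pi$.

**(2)** Let $w$ be a single function $y\in k(V)^*$. If $V$ lies in $|D|$ or misses it, both sides vanish. Otherwise, replace $X$ by the given neighbourhood of $|D|$, so that $x$ is a unit off $|D|$.

If $\pi(W)\not\subset|D|$, then $\operatorname{ord}_Wx=0$ and $x|_W$ is pulled back from $\pi(W)$. Therefore
$$\partial\pi_*\tau_W=-(\operatorname{ord}_Wy)\;D\cdot\pi_*[W].$$
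For all other $W$ we have $D\cdot\pi_*[W]=0$. Since $\sum_W(\operatorname{ord}_Wy)\,\pi_*[W]=\partial y$, we obtain
$$\sum_{\pi(W)\not\subset|D|}\partial\pi_*\tau_W=-D\cdot\partial y. \tag{3.1}$$
The remaining terms in (1) add up to $\partial(D\cdot y)$. This proves (2).

**(3)** Let $\alpha=[V]$. If $V$ lies in $|D|\cup|E|$ or misses $|D|\cap|E|$, all terms vanish. Otherwise, replace $X$ by the intersection of the two given neighbourhoods. Then on $V$ we have $\partial x=D\cdot[V]$ and $\partial y=E\cdot[V]$.

In the sum (1), the terms with $\pi(W)\not\subset|D|$ contribute $-D\cdot\partial y$, by (3.1). Exchanging $x$ and $y$ inverts $\tau_W$, so the terms with $\pi(W)\not\subset|E|$ contribute $E\cdot\partial x$. A term satisfying both conditions has $\tau_W=1$. The remaining terms contribute $\partial\omega_{D,E}[V]$. The total is zero, which proves (3).

**(4)** Under a smooth morphism, the inverse image of $V$ is reduced, and its normalization is the base change of $\widehat V$. The inverse image of each $W$ is also reduced, and its components dominate $W$. So along these components the orders of $x$ and $y$, and the support conditions, are the same as along $W$. Along every other prime divisor both orders are zero. Finally, norms commute with base change, and $\partial$ commutes with smooth pullback. Thus every defining formula commutes with smooth pullback. $\blacksquare$

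## 4. Proof of Theorem C

**Closed immersions of affine schemes.** Let $Y=\operatorname{Spec}B$, and let $X$ and $Y'$ have ideals $I$ and $J$. The deformation space
$$M_XY=\operatorname{Spec}B[s,I/s],\qquad B[s,I/s]\subset B[s,s^{-1}],$$
equals $Y\times\mathbb G_m$ over $s\ne0$ and $C$ over $s=0$. Its formation commutes with flat base change. For any $Y_1\to Y$, the space $M_{X\times_YY_1}Y_1$ is a closed subscheme of $M_XY\times_YY_1$, and the two agree over $s\ne0$.

Let $D$ be the divisor $s=0$, with equation $s$. The operation $D\cdot{}$ ignores components in $s=0$. So for $\beta\in Z_*Y_1$,
$$\sigma\beta=D\cdot\tilde\beta \tag{4.1}$$
for any cycle $\tilde\beta$ on $M_XY\times_YY_1$ extending $\beta\times\mathbb G_m$.

Define $M_{Y'}Y$ and $E$ in the same way, with parameter $t$, and put
$$M=M_XY\times_YM_{Y'}Y .$$
The locus $s=t=0$ is $P$, and the locus $st\ne0$ is $Y\times\mathbb G_m^2$. Choose a cycle $\alpha$ on $M$ extending $\gamma\times\mathbb G_m^2$, and define
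$$\omega(\gamma)=\omega_{D,E}(\alpha).$$
The choice does not matter, since components in $st=0$ contribute zero. In particular $\omega([Y])=\omega_{D,E}[M]$, which is Kresch's equivalence.

The cycle $E\cdot\alpha$ lies on $M_XY\times_YC'$. Over $s\neq0$ it equals $\sigma'\gamma\times\mathbb G_m$, by (4.1) for $Y'$. Applying (4.1) again gives $D\cdot(E\cdot\alpha)=\sigma\sigma'\gamma$. Symmetrically, $E\cdot(D\cdot\alpha)=\sigma'\sigma\gamma$. Theorem B(3) now gives the formula for $\partial\omega(\gamma)$, and B(4) gives compatibility with smooth base change.

If $Y$ is pure-dimensional, so are $C$, $C'$ and the deformation spaces of $Y$, $C$ and $C'$. Then (F3) gives $\sigma'[Y]=[C']$ and $\sigma[C']=[C_{X\times_YC'}C']$, and likewise in the other order. This proves the second formula.

**Stacks.** A *chart* is a smooth map $V\to Y$ from an affine scheme, together with open subspaces $U\subset X\times_YV$ and $U'\subset Y'\times_YV$ that map to $V$ by closed immersions. The normal cones are, by definition, the cones that pull back to $C_UV$ and $C_{U'}V$.

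The schemes $C_UV\times_VC_{U'}V$ form a smooth cover of $P$. To see this, take a smooth affine $V_0\to Y$ and apply (F4) to an étale scheme cover of $X\times_YV_0$. This gives closed immersions $U\to V_1$ with $V_1$ affine and étale over $V_0$. Each map $U\to X\times_YV_1$ is an étale monomorphism, hence an open immersion. Do the same for $Y'$ and take fibre products over $V_0$.

We have constructed $\omega(\gamma)$ on each chart, and must compare two charts on their overlap. By compatibility with smooth base change, we may assume they have the same $V$. Let their open subspaces be $U_1,U_1'$ and $U_2,U_2'$. Delete from $V$ the closed sets
$$U_i\setminus(U_1\cap U_2),\qquad U_i'\setminus(U_1'\cap U_2')\qquad(i=1,2),$$
where intersections are taken in $X\times_YV$ and $Y'\times_YV$. This leaves the overlap unchanged and makes the two charts identical. So the local equivalences agree and descend to $P$. The boundary formulas can be checked on charts. $\blacksquare$

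**Remark.** Theorem A needs no ground field. Sections 3 and 4 therefore also apply over an excellent Dedekind domain, as in [K, Remark 2.7], with dimension defined as in [F, §20.1].

## 5. Proof of Theorem D

The assertion is étale local. We may therefore assume that $Y$ is affine, that $X$ and $Y'$ are closed in $Y$, and that there are étale coordinates
$$(u,q):Y\to\mathbb A^m\times\mathbb A^d\qquad\text{with }X=q^{-1}(0).$$
These are ordinary coordinates for the smooth pair $(Y,X)$; no condition involving $Y'$ is imposed. The fields $\partial/\partial u_i$ trivialize $T_X$. If $J$ is the ideal of $Y'$, their natural action on $C'$ is given by
$$\bar f\longmapsto\bar f+\sum_i a_i\frac{\partial f}{\partial u_i}\qquad(\bar f\in J/J^2,\ a\in\mathbb A^m). \tag{5.1}$$

**Two smooth maps.** Let $Z=Y\times_{\mathbb A^d}Y$, with projections $p_1,p_2$, and put $z_i=p_2^*u_i-p_1^*u_i$. Both maps
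$$(p_j,z):Z\to Y\times\mathbb A^m\qquad(j=1,2)$$
are étale, since up to an automorphism of the target they are base changes of $(u,q)$. The diagonal is open and closed in $\{z=0\}$. Delete the rest of $\{z=0\}$ from $Z$, and embed $Y'$ diagonally in $Z$. Then $Y'$ is the inverse image of $Y'\times0$ under either map.

By flat base change, each $(p_j,z)$ induces an étale map
$$M_{Y'}Z\longrightarrow M_{Y'\times0}(Y\times\mathbb A^m)=M_{Y'}Y\times\mathbb A^m, \tag{5.2}$$
where the last factor has coordinates $a_i=z_i/t$. So the two maps
$$\varphi_1,\varphi_2:M_{Y'}Z\to M_{Y'}Y$$
induced by $p_1,p_2$ are smooth. Both are maps over $\mathbb A^d$, and both preserve $t$.

**Their special fibres.** The map $(p_1,z)$ is an isomorphism over $Y'\times0$. Hence at $t=0$, the map (5.2) for $j=1$ identifies $C_{Y'}Z$ with $C'\times\mathbb A^m$. Under this identification $\varphi_1$ is the projection. Taylor's formula
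$$p_2^*f\equiv p_1^*f+\sum_i z_i\,p_1^*\frac{\partial f}{\partial u_i}\pmod{(z_1,\dots,z_m)^2},$$
applied to $f\in J$, shows that $\varphi_2$ is the action (5.1).

**Conclusion.** Since $q$ is flat, $M_XY=M_{\{0\}}\mathbb A^d\times_{\mathbb A^d}Y$. Base change of $\varphi_1,\varphi_2$ therefore gives smooth maps
$$\Phi_1,\Phi_2:\ \widetilde M=M_{\{0\}}\mathbb A^d\times_{\mathbb A^d}M_{Y'}Z\ \longrightarrow\ M_{\{0\}}\mathbb A^d\times_{\mathbb A^d}M_{Y'}Y=M .$$
Both preserve $s$ and $t$, and both pull $[M]$ back to $[\widetilde M]$. Use $D,E$ also for the divisors with equations $s,t$ on $\widetilde M$. By Theorem B(4),
$$\Phi_1^*\omega=\omega_{D,E}[\widetilde M]=\Phi_2^*\omega .$$
Over $s=t=0$, the maps $\Phi_1$ and $\Phi_2$ are the projection and the action $P\times\mathbb A^m\to P$. $\blacksquare$

## 6. Three points of wording in [K]

These remarks explain how our statements match the arXiv text. They are not used in the proofs.

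**Supports.** Kresch sums over the components of $|\pi^*D|$, whereas we sum over the prime divisors in $\pi^{-1}|D|$. The two agree if $D$ is effective, or if $V=X$ is normal. In general $|\pi^*D|$ must be read as $\pi^{-1}|D|$.

For example, on $\mathbb A^3$ with coordinates $a,b,c$, take $x=ac/b$, $V=\{a=b\}$ and $y=a$. Then $D\cdot\partial y=0$. Summing only over the divisor of $x|_V=c$ would give the function $a$ on the line $V\cap\{c=0\}$, whose boundary is not zero.

**Pure dimension.** The formula in [K, 2.3] tacitly requires $Y$ to be pure-dimensional, unless the cone cycles are read as the specializations in Theorem C.

For example, take $Y=\{ac=bc=0\}\subset\mathbb A^3$, let $X$ be the origin, and let $Y'=Y\cap\{a+c=0\}$. Inside $P\subset\mathbb A^4$, one iterated cone is irreducible of dimension two, while the other has a line as a component. Now take stack quotients by scalar multiplication. That line is not rationally equivalent to zero, because it is a point of degree one in $\mathbb P^3$.

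**The acting bundle.** The statement of [K, 3.1] prints $T_{Y'}|_{X'}$. Vectors tangent to $Y'$ act trivially on $C'$, so invariance under them is automatic. The bundle treated in Kresch's proof is $T_X|_{X'}$, as in Theorem D.

## References

[BF] K. Behrend and B. Fantechi, *The intrinsic normal cone*, Invent. Math. 128 (1997), 45–88.

[EGA] A. Grothendieck, *Éléments de géométrie algébrique IV, quatrième partie*, Publ. Math. IHÉS 32 (1967).

[F] W. Fulton, *Intersection Theory*, Springer, 1984.

[K] A. Kresch, *Canonical rational equivalence of intersections of divisors*, Invent. Math. 136 (1999), 483–496; arXiv:alg-geom/9710011.

[O] D. V. Osipov, *Central extensions and reciprocity laws on algebraic surfaces*, arXiv:math/0501155.

[Q] D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341, Springer, 1973, 85–147.

[RS] P. Roberts and S. Spiroff, *An algebraic proof of the commutativity of intersection with divisors*, arXiv:0707.0432.

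[S] The Stacks Project Authors, *The Stacks project*, chapter "Chow Homology and Chern Classes", Tag 0EAX and the preceding sections.

[V] A. Vistoli, *Intersection theory on algebraic stacks and on their moduli spaces*, Invent. Math. 97 (1989), 613–670.
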